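\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Cdb}{\mathbb{C}}

\begin{document}
\title[Minimal projections and structure of operator algebras]{Minimal projections and structure\\ of operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Wedderburn type theorem of Almus, Blecher
and Sharma characterizing $\sigma$-matricial operator algebras. It rests
on the observation that, in any operator algebra $A$, the product of an
algebraically minimal projection of $A$ with a projection of $A^{**}$
lies in $A$.
\end{abstract}
\maketitle

\section{INTRODUCTION}

By an {\em operator algebra} we mean a closed subalgebra of $B(H)$, not
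necessarily selfadjoint. The main structure theorem of Almus, Blecher and
Sharma \cite[Theorem 4.18]{ABS} concerns semiprime operator algebras with
a contractive approximate identity (cai). Such an algebra is a $c_0$-sum
of algebras spanned by suitable matrix units exactly when it has enough
minimal projections. Here `enough' may be expressed through right ideals,
through the diagonal, or through open projections and hereditary
subalgebras. The purpose of this note is to prove the whole theorem
directly.

The proof in \cite{ABS} builds a matrix model, and then computes the
diagonal, the bidual, and the selfadjoint multipliers of that model
(results 4.6, 4.14--4.16 and 2.8 there). To return from the conditions on
open projections it goes through the diagonal (results 2.9 and 2.10).
This step uses the comparison with Akemann's open projections in
\cite[Theorem 2.4]{BHN}, which rests on Hay's work \cite{Hay}. Later,
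Almus, Blecher and Read \cite[Section 5]{ABR} showed that if $A$ is
hereditary in $A^{**}$ then its open projections are multipliers, as are
all projections of $A^{**}$ when the diagonal acts nondegenerately. These
results can replace some of the computations just mentioned. Their proofs
again use Akemann's open projections, or characterizations of
$C^*$-algebras of compact operators. Their passage from weak to norm
convergence is the closest precedent we know for the method used here.

In Section 2 we show that an algebraically minimal projection of $A$
multiplies every projection of $A^{**}$ into $A$. This requires no
hypothesis on $A$, and follows from Goldstine's theorem and a one-line
inequality. It yields the required facts about the diagonal and the open
projections before any matrix units are chosen. In Section 3 we prove the
theorem. No model has to be analyzed, and neither the comparison theorem
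nor any result of \cite{ABS,ABR} is used. From \cite{ABS} we keep the use
of maximal orthogonal families, and the device of compressing a minimal
projection to obtain another. The matrix units come from the classical
argument of Wedderburn theory (see e.g.\ \cite{Bre}).

We now fix notation; see \cite[Chapter 2]{BLM} for background. We regard
$A^{**}$ as a weak* closed subalgebra of some $B(H)$, so that its product
is separately weak* continuous. If $A$ has a cai it is called
{\em approximately unital}. The cai then converges weak* to an identity
$1$ of $A^{**}$, and we take $1=I_H$. Projections are orthogonal, and sums
of subspaces are algebraic sums. By Mazur's theorem,
\begin{equation}\label{mazur}
A\cap \overline{C}^{\,w*}=\overline{C}\quad\text{for every convex set } C\subset A .
\end{equation}
In particular, if $A$ is approximately unital then
\begin{equation}\label{dense}
\text{a one-sided ideal of $A$ with $1$ in its weak* closure is norm dense in $A$,}
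\end{equation}
since that weak* closure contains $1a=a1=a$ for all $a\in A$.

A nonzero projection $q\in A$ is {\em algebraically minimal} if
$qAq=\Cdb q$. For brevity we call such a $q$ an {\em atom}. A nonzero
projection of $A$ is {\em $*$-minimal} if no other nonzero projection of
$A$ lies below it. An {\em r-ideal} is a closed right ideal with a left
cai. We call $A$ {\em semiprime} if it has no nonzero closed ideal with
square zero. If $A$ is semiprime and approximately unital then
\begin{equation}\label{semi}
xAx\neq(0)\quad\text{for } 0\neq x\in A,
\end{equation}
for otherwise the closed span of $AxA$, which contains $x$, would be such
an ideal.

Let $A$ be approximately unital. Its {\em multiplier algebra} is
$M(A)=\{x\in A^{**}: xA+Ax\subset A\}$. For a projection $p\in A^{**}$ put
$D_p=A\cap pA^{**}p$. One calls $p$ {\em open} if it lies in the weak*
closure of $D_p$, and {\em closed} if $1-p$ is open. The {\em hereditary
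subalgebras} (HSA's) of $A$ are the algebras $D_p$ with $p$ open
\cite{BHN}. If all open projections are closed, $A$ is {\em nc-discrete}.
Note that the weak* limit $p$ of an increasing net of projections of $A$
is open, since the net lies in $D_p$.

The {\em diagonal} of $A$ is the $C^*$-algebra
$\Delta(A)=\{a\in A:a^*\in A\}$. Writing $L$ and $R$ for left and right
annihilators, a $C^*$-algebra is {\em dual} in Kaplansky's sense if
$R(L(J))=J$ for all closed right ideals $J$; the condition for left ideals
follows on taking adjoints. We say that $A$ is {\em $\Delta$-dual} if
$\Delta(A)$ is dual and acts nondegenerately on $A$.

Two classical results will each be used once. The first is Kaplansky's
theorem that a dual $C^*$-algebra is a $c_0$-sum of algebras of the form
$K(H)$, and so is the closed span of its minimal projections
\cite[4.7.20]{Dix}. The second is that every minimal right ideal of a
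semiprime complex Banach algebra $A$ equals $eA$ for an idempotent $e$
with $eAe=\Cdb e$ \cite[\S\S 30--31]{BD}.

\section{MINIMAL PROJECTIONS AND THE BIDUAL}

Let $v$ be a partial isometry with $v^*v=q$, and let $a$ be a contraction
with $a=aq$. Then $a^*a\le q$, so that
$(a-v)^*(a-v)\le (q-v^*a)+(q-v^*a)^*$. Hence
\begin{equation}\label{rr}
\Vert a-v\Vert^2\le 2\,\Vert q-v^*a\Vert .
\end{equation}
This is the computation behind the Radon--Riesz property of Hilbert space.

\begin{lemma}\label{key}
Let $q$ be an atom of an operator algebra $A$, and let $p$ be a projection
in $A^{**}$. Then $pq$ and $qp$ belong to $A$. If $pq\neq0$, then $p$
dominates an atom of $A$.
\end{lemma}

\begin{proof}
We may assume that $pq\ne0$. By weak* density, $qA^{**}q=\Cdb q$. Thus
$v=pq/\Vert pq\Vert$ satisfies $v^*v=q$, and both $v$ and $v^*$ lie in
$A^{**}$. By Goldstine's theorem there are nets of contractions $(b_t)$
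and $(c_s)$ in $A$ converging weak* to $v$ and $v^*$ respectively. The
nets $(v^*b_tq)$ and $(qc_sv)$ converge weak* to $q$. They lie in
$\Cdb q$, so they converge in norm. Applying \eqref{rr} to $a=b_tq$ and to
$a=c_s^*q$, we find that $b_tq\to v$ and $qc_s\to v^*$ in norm. So
$v,v^*\in A$.

Now $f=vv^*$ is a nonzero projection in $A$ with $pf=f$. It is an atom,
because $fAf\subset v(qAq)v^*=\Cdb f$.
\end{proof}

{\sc Remark.} For $p\in M(A)$ the first assertion is trivial, and the
second appears in the proof of \cite[Theorem 4.18]{ABS}. One cannot
replace $p$ by a general element of $A^{**}$, since $qA$ need not be
reflexive \cite[Example 4.10]{ABS}.

\medskip

The next fact is obtained in the proof of \cite[Proposition 2.9]{ABS} from
the comparison theorem, but it needs only \eqref{dense}.

\begin{lemma}\label{clopen}
Let $A$ be approximately unital. A projection $p\in A^{**}$ is both open
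and closed if and only if $p\in M(A)$.
\end{lemma}

\begin{proof}
If $p\in M(A)$ and $(e_t)$ is a cai, then $pe_tp\in D_p$ and $pe_tp\to p$
weak*. So $p$ is open, and likewise $1-p$. Conversely, suppose that $p$
and $1-p$ are open. The closed right ideal $\{a\in A:pa\in A\}$ contains
$D_p+D_{1-p}$, so it equals $A$ by \eqref{dense}. By symmetry
$Ap\subset A$.
\end{proof}

\begin{proposition}\label{hub}
Let $A$ be an approximately unital operator algebra in which the right
ideals $qA$, for atoms $q$, have dense sum. Then:
\begin{itemize}
\item[{\rm (1)}] Every nonzero projection in $A^{**}$ dominates an atom
of $A$.
\item[{\rm (2)}] There are mutually orthogonal atoms $q_i$ such that
$\sum_i q_iA$, $\sum_i Aq_i$ and $\sum_{i,j}q_iAq_j$ are all dense in $A$.
\item[{\rm (3)}] Every projection in $A^{**}$ belongs to $M(A)$.
\item[{\rm (4)}] $A$ is nc-discrete and $\Delta$-dual.
\end{itemize}
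\end{proposition}

\begin{proof}
(1) \ If $p\neq0$ then $pA\ne(0)$, so $pq\neq0$ for some atom $q$. Apply
Lemma \ref{key}.

(2) \ Take a maximal family $(q_i)$ of mutually orthogonal atoms. By (1)
its weak* sum is $1$, so the first two sums are dense by \eqref{dense}.
Hence $\sum_j q_iAq_j$ is dense in $q_iA$ for each $i$, and the third sum
is dense too.

(3) \ For a projection $p\in A^{**}$, Lemma \ref{key} gives
$pq_iA\subset A$ and $Aq_ip\subset A$. Now use (2).

(4) \ By (3) and Lemma \ref{clopen}, $A$ is nc-discrete. Since
$q_i\in\Delta(A)$, the diagonal acts nondegenerately by (2). As in any
$C^*$-algebra, a closed right ideal $J$ of $\Delta(A)$ has a support
projection $p\in\Delta(A)^{**}\subset A^{**}$, with
$J=\{x\in\Delta(A):px=x\}$. Let $x\in R(L(J))$, the annihilators being
taken in $\Delta(A)$. By (3), both $x^*(1-p)$ and its adjoint are in $A$,
so $x^*(1-p)\in L(J)$. Therefore $x^*(1-p)x=0$, and $x=px\in J$. Thus
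$R(L(J))=J$.
\end{proof}

The last lemma of this section serves only to reconcile the two wordings
of condition (iii) in the theorem.

\begin{lemma}\label{minr}
In a semiprime approximately unital operator algebra $A$, a right ideal
is both minimal and an r-ideal if and only if it equals $qA$ for an
atom $q$.
\end{lemma}

\begin{proof}
If $q$ is an atom then $qA$ is an r-ideal, with left identity $q$. If
$0\ne x\in qA$, then \eqref{semi} gives $(0)\neq xAq\subset\Cdb q$. So
$q\in xA$, and $qA$ is minimal.

Conversely, let $J$ be a minimal right ideal with a left cai $(u_t)$.
Write $J=eA$ with $e^2=e$ and $eAe=\Cdb e$, and let $q\in B(H)$ be the
projection onto $eH$. Then $qe=e$, $eq=q$ and $qu_t=u_t$. Also
$u_tq=u_teq\to q$ in norm. By \eqref{rr} with $v=q$ and $a=u_t^*$, we get
$u_t\to q$ in norm. So $q\in A$ and $qA=eA=J$. Finally,
$qAq=eqAeq\subset eAeq=\Cdb q$.
\end{proof}

\section{CHARACTERIZATIONS OF $\sigma$-MATRICIAL ALGEBRAS}

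Following \cite{ABS}, we take the algebras in this section to be
separable.

\begin{definition}[{\cite[Definition 4.3]{ABS}}]
An operator algebra is {\em $1$-matricial} if it is the closed span of
elements $T_{ij}$ satisfying $T_{ij}T_{kl}=\delta_{jk}T_{il}$, with each
$T_{kk}$ a nonzero projection. It is {\em $\sigma$-matricial} if it is a
finite or countable $c_0$-direct sum of $1$-matricial algebras.
\end{definition}

The algebra we need is the following standard fact.

\begin{lemma}\label{corner}
Let $q,r$ be atoms of a semiprime approximately unital operator algebra
$A$, and let $0\neq x\in qAr$. Then $xy=q$ and $yx=r$ for some
$y\in rAq$, and $qAr=\Cdb x$.
\end{lemma}

\begin{proof}
By \eqref{semi} there is $y\in rAq$ with $xyx\ne0$. Write $xy=\lambda q$
and $yx=\mu r$. Then $\lambda x=xyx=\mu x$, so after scaling $y$ we have
$\lambda=\mu=1$. For $w\in qAr$ we obtain $w=x(yw)\in x\,rAr=\Cdb x$.
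\end{proof}

\begin{theorem}[Almus, Blecher and Sharma]\label{main}
For a semiprime approximately unital operator algebra $A$, the following
conditions are equivalent.
\begin{itemize}
\item[{\rm (i)}] There is a completely isometric isomorphism of $A$ onto
a $\sigma$-matricial algebra.
\item[{\rm (ii)}] $\sum_k q_kA$ is dense in $A$ for some family $(q_k)$
of mutually orthogonal atoms.
\item[{\rm (iii)}] The minimal right ideals that are r-ideals
(equivalently, the right ideals $qA$ for atoms $q$) have dense sum in $A$.
\item[{\rm (iv)}] $A$ is $\Delta$-dual, and its $*$-minimal projections
are atoms.
\item[{\rm (v)}] $A$ is $\Delta$-dual, and there is an atom below each
nonzero projection of $A$.
\item[{\rm (vi)}] $A$ is nc-discrete, and there is an atom of $A$ below
each nonzero projection of $M(A)$.
\item[{\rm (vii)}] $A$ is nc-discrete, and $\dim D=1$ whenever $D$ is a
nonzero HSA of $A$ in which every nonzero projection (if there is one) is
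an identity for $D$.
\end{itemize}
\end{theorem}

\begin{proof}
The two forms of (iii) agree by Lemma \ref{minr}. The implications
(ii) $\Rightarrow$ (iii) and (v) $\Rightarrow$ (iv) are trivial, and (iii)
implies (v) and (vi) by Proposition \ref{hub}. For (i) $\Rightarrow$ (ii),
take the diagonal matrix units of all the summands; an isometric
isomorphism preserves projections, since these are the contractive
idempotents. Four implications remain.

(iv) $\Rightarrow$ (iii) \ By Kaplansky's theorem, $\Delta(A)$ is the
closed span of its minimal projections. Every projection of $A$ is in
$\Delta(A)$, so these are $*$-minimal in $A$, and hence are atoms. Since
$\Delta(A)A$ has dense span in $A$, (iii) follows.

(vi) $\Rightarrow$ (vii) \ Let $D=D_p$ be as in (vii), with $p$ open and
nonzero. By Lemma \ref{clopen} we have $p\in M(A)$, so $p$ dominates an
atom $q$. Then $q\in D$, so $q$ is an identity for $D$, and
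$D=qDq=\Cdb q$.

(vii) $\Rightarrow$ (ii) \ Let $e$ be the weak* sum of a maximal family
(possibly empty) of mutually orthogonal atoms. By \eqref{dense} it
suffices to show that $e=1$. Suppose not. Since $e$ is open and $A$ is
nc-discrete, $p_0=1-e$ is a nonzero open projection. It dominates no atom.

Let $p\le p_0$ be nonzero and open. Then $\dim D_p>1$, for otherwise $D_p$
would be weak* closed, so would equal $\Cdb p$, making $p$ an atom. By
(vii), $D_p$ contains a nonzero projection other than $p$. This projection
lies in $A$, so it is open too. By induction we obtain projections
$p_1>p_2>\cdots$ in $A$. Let $r$ be their weak* limit. Then $p_1-r$ is
open, being the increasing limit of the $p_1-p_n$. Hence it is also
closed, and lies in $M(A)$ by Lemma \ref{clopen}. Thus
$r=p_1-(p_1-r)p_1\in A$. By \eqref{mazur}, $r$ is a norm limit of convex
combinations of the $p_n$. But if $c$ is a convex combination of
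$p_1,\dots,p_n$, then $c-r$ dominates the nonzero projection $p_n-r$, so
$\Vert c-r\Vert\ge1$. This is a contradiction.

(iii) $\Rightarrow$ (i) \ Take $(q_i)$ as in Proposition \ref{hub} (2).
The family is countable, since $A$ is separable. By Lemma \ref{corner},
$q_iAq_j\ne(0)$ defines an equivalence relation on the indices. In each
class $E$ fix an index $o$. For $j\in E$, use that lemma to choose
$x_j\in q_oAq_j$ and $y_j\in q_jAq_o$ with $x_jy_j=q_o$ and $y_jx_j=q_j$,
taking $x_o=y_o=q_o$. Put $T_{ij}=y_ix_j$ for $i,j\in E$. Then
$$T_{ij}T_{kl}=\delta_{jk}T_{il},\qquad T_{ii}=q_i,\qquad
q_iAq_j=\Cdb T_{ij},$$
the last by Lemma \ref{corner} again. So the closed span $A_E$ of these
$T_{ij}$ is $1$-matricial, and $\sum_E A_E$ is dense in $A$, since it
contains every $q_iAq_j$. The algebras $A_E$ are supported on the mutually
orthogonal subspaces $\bigoplus_{i\in E}q_iH$. Hence $A$ is completely
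isometrically their $c_0$-direct sum.
\end{proof}

{\sc Remarks.} 1) \ The concrete form of a $1$-matricial algebra given in
\cite[Definition 4.3]{ABS} can be read off from the last paragraph. Each
$x_j$ maps $q_jH$ bijectively onto $K=q_oH$. Let $U_j:q_jH\to K$ be the
unitary in the polar decomposition of this map, and put $T_j=x_jU_j^*$.
Then $T_j$ is invertible on $K$, $T_o=I_K$, and conjugation by
$\bigoplus_{j\in E}U_j$ carries $T_{ij}$ to $E_{ij}\otimes T_i^{-1}T_j$,
where the $E_{ij}$ are the usual scalar matrix units.

\smallskip

2) \ Separability was used only to make the index sets countable. The
proof therefore applies unchanged to nonseparable algebras, if arbitrary
index sets are allowed in (i).

\smallskip

3) \ Semiprimeness entered only through Lemmas \ref{minr} and
\ref{corner}. Thus (ii)--(vii) are equivalent for every approximately
unital operator algebra, provided that (iii) is read in terms of atoms.
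The upper triangular $2\times2$ matrices satisfy these six conditions but
not (i).

\end{document}
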